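# Soliton Resolution for Nonlinear Dirac Equations on Noncompact Metric Trees with Generic Localized Nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the long-time behavior of all $H^1$ solutions of a Dirac equation whose nonlinearity $f(x,|\psi|^2)\psi$ acts on the compact core of a metric tree with at most one terminal vertex. For generic $f$, every solution splits into finitely many bound states with disjoint supports, free waves, and an error that tends to zero away from zero momentum. The same holds almost surely after an arbitrarily small smooth random perturbation of any given $f$. The size of the data, the sign and growth of $f$, and the edge lengths are unrestricted. For the unperturbed power nonlinearity we prove global existence on every graph and for every $p>2$. We also show that the above trees are exactly the graphs that have a compact attracting set for all choices of edge lengths.

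## 1. Introduction

This paper concerns the behavior as $t\to+\infty$ of the solutions of

$$
i\partial_t\psi=\mathscr D_c\psi-\chi_{\mathcal K}f(x,|\psi|^2)\psi,\qquad \psi(0)=\psi_0\in\operatorname{dom}(\mathscr D_c).\tag{1.1}
$$

Here $\mathcal G$ is a connected noncompact metric graph with finitely many edges. Its compact core $\mathcal K$, the union of the bounded edges, is assumed nonempty. For $m,c>0$, the operator $\mathscr D_c$ acts as $-ic\sigma_1\partial_x+mc^2\sigma_3$ on the edgewise $H^1$ spinors $\psi=(\psi^1,\psi^2)$ that satisfy, at every vertex $v$,

$$
\psi^1\text{ is continuous at }v,\qquad \sum_{e\succ v}\pm\psi_e^2(v)=0.\tag{1.2}
$$

The sign is $+$ if $e$ starts at $v$ and $-$ if it ends there. This operator is self-adjoint [1]. Vertices of degree two between two bounded edges are invisible to (1.2), and we assume that they have been erased.

We call a real function $f$ *admissible* if, for each bounded edge $e$, both $f$ and $s\partial_sf$ are continuous on $e\times[0,\infty)$, the latter with value $0$ at $s=0$. The model case is

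$$
f(x,s)=a\,s^{(p-2)/2},\qquad a\in\mathbb R,\quad p>2.\tag{1.3}
$$

A *bound state* is a nonzero $\phi\in\operatorname{dom}(\mathscr D_c)$ such that $e^{-i\omega t}\phi$ solves (1.1) for some $\omega\in(-mc^2,mc^2)$.

For (1.3), bound states were constructed by Borrelli, Carlone and Tentarelli [1]. Those of prescribed mass were studied by He and Ji [10] and by Chen and Guo [4], who obtained multiplicity and the nonrelativistic limit for $2<p<6$. Much less is known about the evolution. Local well-posedness is proved in [2], and at low regularity on star graphs in [19]. These works leave open whether bound states govern the dynamics.

Komech's conjecture on attractors [6, Conjecture A] predicts that they do, for generic $U(1)$-invariant Hamiltonian equations. For massive fields, global attraction to solitary waves has been proved when the nonlinearity acts at finitely many points or through a mean field; see [14] and the survey [6], and [15, 16] for Dirac equations. For a massless string with a nonlinearity on an interval, solutions approach static states [6]. Tao [18] obtained a compact attractor for Schrödinger equations in high dimension, without identifying it. Soliton resolution is known for the integrable massive Thirring model [9]. We know of no earlier large-data result of this kind for a non-integrable Dirac equation with a local nonlinearity acting on an interval.

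Two obstacles arise. First, the energy is strongly indefinite, so only the $L^2$ norm is controlled. Second, the proofs in [14–16] apply the Titchmarsh theorem to limit trajectories whose time spectrum is compact where the nonlinearity acts. Here the spectrum is known to be compact only outside $\mathcal K$.

A *nontrapping tree* is a tree with at most one terminal vertex, that is, vertex of degree one. Examples are the line, the half-line and star graphs, with the nonlinearity placed on initial segments. This class appears in the linear theory of resonances [5].

Let $\mathcal S_f$ be the set of sums $\phi_1+\dots+\phi_N$, $N\ge0$, of bound states no two of which are nonzero on the same edge. Each such sum generates the exact solution $\sum e^{-i\omega_jt}\phi_j$. Functions on a half-line $h$ are extended by zero to $\mathbb R$. We write $D$ for the free Dirac operator on $\mathbb R$, and

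$$
\|u\|_*^2=\int_{\mathbb R}\min\{1,\xi^2\}\,|\hat u(\xi)|^2\,d\xi .
$$

We say that $f$ has the *resolution property* if, for every $\psi_0\in\operatorname{dom}(\mathscr D_c)$, there are $\Psi_h\in L^2(\mathbb R,\mathbb C^2)$ and $\Phi(t)\in\mathcal S_f$, with $\|\Phi(t)\|_{L^2}\le\|\psi_0\|_{L^2}$, such that for all $q\in[2,\infty)$

$$
\|\psi(t)-\Phi(t)\|_{L^q(\mathcal K)}+\sum_h\big\|\psi_h(t)-\Phi_h(t)-e^{-itD}\Psi_h\big\|_*\longrightarrow0\qquad(t\to+\infty).\tag{1.4}
$$

Let $X$ be the Fréchet space of real functions $g$ that are smooth on each $e\times[0,\infty)$, $e\subset\mathcal K$, and vanish at $s=0$. Its topology is locally uniform convergence of all derivatives. Fix $\theta\in C_c^\infty(0,1)$ with $0\le\theta\le1$ and $\theta(1/2)=1$. On each bounded edge $e=[0,\ell_e]$ put

$$
g_\gamma(x,s)=\sum_{n\ge1}e^{-n^{1/4}}\sum_{k=0}^{n^2-1}\sum_{j\ge0}\gamma_{e,n,k,j}\,\theta\Big(\frac{n^2x}{\ell_e}-k\Big)\,\theta(ns-j),\tag{1.5}
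$$

where the $\gamma_{e,n,k,j}$ are independent uniform signs. Then $g_\gamma\in X$, and each of its derivatives is bounded uniformly in $\gamma$.

**Theorem 1.1.** *Let $\mathcal G$ be a nontrapping tree, let $m,c>0$, and let $f$ be admissible.*

(i) *The set of $g\in X$ for which $f+g$ has the resolution property contains a dense $G_\delta$ subset of $X$.*

(ii) *For every $\varepsilon\ne0$, the function $f+\varepsilon g_\gamma$ has the resolution property almost surely.*

*The number of bound states in $\Phi(t)$ is at most half the total number of half-lines and terminal vertices.*

The next result needs no genericity. In particular, it applies to (1.3).

**Theorem 1.2.** *Let $f$ be admissible.*

(i) *On every graph, (1.1) has a unique solution in $C(\mathbb R;\operatorname{dom}\mathscr D_c)\cap C^1(\mathbb R;L^2)$.*

(ii) *On a nontrapping tree, $\limsup_{t\to\infty}\|\psi(t)\|_{L^\infty(\mathcal K)}\le C\|\psi_0\|_{L^2}$, with $C$ independent of $f$. For each $\mu>0$, a single compact subset of $L^2(\mathcal K,\mathbb C^2)$ attracts $\psi(t)|_{\mathcal K}$ for all solutions with $\|\psi_0\|_{L^2}\le\mu$.*

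(iii) *On every other graph the edge lengths can be chosen so that, for (1.3) and some $\mu$, no such compact set exists.*

**Remark 1.3.** The exceptional set in Theorem 1.1 is independent of the initial datum. Part (ii), applied to each $f+g$, shows that the resolution property is prevalent in the sense of [11]. On the line and the half-line, $\Phi(t)$ is zero or a single bound state.

**Remark 1.4.** As in [14–16], we prove attraction to a set; we do not show that the frequencies converge. The norm $\|\cdot\|_*$ does not exclude mass concentrating at zero momentum. Finally, Theorem 1.1 covers arbitrarily small smooth perturbations of (1.3), but we do not decide whether (1.3) itself has the resolution property.

The proof has three steps.

1. We bound $\psi$ on $\mathcal K$ by following pulses through the tree. The bound is uniform over all real time-dependent potentials. Estimates along characteristics go back to Delgado [8], and propagation from the ends of a tree is standard in control theory [7].
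2. Following the strategy of Komech and Komech [14], we show that limit trajectories have band-limited boundary values on the half-lines.
3. We replace the Titchmarsh theorem by counting. At accuracy $\eta$ there are only $\exp(C\log^2\eta)$ band-limited signals [13]. A time-dependent density $|\psi|^2$ would distinguish far more nonlinearities than that. Comparisons of metric entropy have been used in a different way for inverse problems [12]. The idea that radiation generically destroys non-stationary localized solutions appears, in a perturbative setting, in [17].

Section 2 collects preliminary facts. Section 3 proves the a priori bounds, and Section 4 treats radiation and completes the proof of Theorem 1.2. Section 5 contains the counting argument. Section 6 identifies the limits and proves Theorem 1.1.

## 2. Preliminary results

Replacing $t,m,f$ by $ct,mc,f/c$, we assume $c=1$ and write $\mathscr D=\mathscr D_1$. Let $L$ be the total length of $\mathcal K$. For admissible $f$, the map $F(x,z)=f(x,|z|^2)z$ and its real derivative $D_zF$ are continuous on each $e\times\mathbb C^2$.

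Put $\psi^\pm=(\psi^1\pm\psi^2)/\sqrt2$ and $\rho=|\psi|^2$. With $V=\chi_{\mathcal K}f(x,\rho)$, equation (1.1) reads

$$
(\partial_t\pm\partial_x)\psi^\pm=-im\psi^\mp+iV\psi^\pm .\tag{2.1}
$$

Reversing the orientation of an edge only changes the sign of $\psi^2$ on it. The substitution $\psi(t)\mapsto\sigma_3\overline{\psi(-t)}$ reverses time.

On a nontrapping tree we take the terminal vertex as root, if there is one. Otherwise we take a vertex carrying a half-line. All edges are oriented away from the root, which we call *downward*. Two facts follow:

- every bounded edge has at least one child edge;
- every bounded edge either starts at the terminal vertex or has a sibling.

At the lower end of a bounded edge $e$, condition (1.2) becomes

$$
\psi_e^1(\ell_e)=\psi^1_{e'}(0)\ \text{ for each child }e',\qquad \psi^2_e(\ell_e)=\sum_{e'}\psi_{e'}^2(0).\tag{2.2}
$$

**Lemma 2.1.** *Let $q\in\{2,\infty\}$ and $T>0$. Let $w\in C([0,\ell];L^2_{\rm loc}(\mathbb R))$, locally bounded if $q=\infty$, solve $w_t+\sigma_1w_x=Q$ with $|Q|\le\Lambda|w|$.*

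(a) *For $x,y\in[0,\ell]$,*

$$
\|w(x,\cdot)\|_{L^q(-T,T)}\le C\|w(y,\cdot)\|_{L^q(-T-\ell,T+\ell)}.
$$

*If $w$ is continuous, then also $\|w(\cdot,0)\|_{L^2(0,\ell)}\le C\|w(y,\cdot)\|_{L^2(-2\ell,2\ell)}$.*

(b) *Let $x$ be a point in the core of a nontrapping tree. Suppose that these hypotheses hold on the part of $\mathcal K$ below $x$, and that (2.2) holds there with boundary values $w_h(t)$ on the half-lines. Then*

$$
\|w(x,\cdot)\|_{L^q(-T,T)}\le C\sum_{h\text{ below }x}\|w_h\|_{L^q(-T-L,T+L)}.
$$

*The constants depend only on $\Lambda$ and on $\ell$ or the graph.*

*Proof.* Integration along characteristics gives

$$
w^\pm(x,t)=w^\pm(y,t\mp(x-y))\pm\int_y^xQ^\pm(z,t\mp(x-z))\,dz.\tag{2.3}
$$

Take $L^q$ norms over the sections of the trapezoid of dependence and apply Gronwall's lemma in $x$. This proves the first estimate. For the second, put $t=0$ in (2.3), square, and integrate in $x$. Part (b) follows from (a) and (2.2) by induction from the half-lines upward. ∎

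Let $\mathcal B_R$ be the set of continuous $b:\mathbb R\to\mathbb C^2$ with $|b|\le R$ whose Fourier transform is supported in $[-m,m]$. Bernstein's inequality gives $|b^{(k)}|\le m^kR$.

**Lemma 2.2.** *For $0<\eta<1/2$, the set $\mathcal B_R$ can be divided into at most $\exp(C\log^2\eta)$ classes of diameter at most $\eta$ in $L^\infty(-T,T)$, where $C=C(m,R,T)$.*

*Proof.* On $[-T,T]$, each $b\in\mathcal B_R$ is within $\eta/4$ of its Taylor polynomial of some fixed degree $k\le C|\log\eta|$. The $k+1$ vectors $m^{-j}b^{(j)}(0)$ have length at most $R$. It suffices to prescribe each of them up to $\eta e^{-mT}/2$. ∎

## 3. Global solutions and uniform bounds

**Proposition 3.1.** *Let $V$ be real, continuous on each $e\times\mathbb R$, and zero outside $\mathcal K$. Let $\psi\in C(\mathbb R;\operatorname{dom}\mathscr D)\cap C^1(\mathbb R;L^2)$ solve $i\psi_t=\mathscr D\psi-V\psi$, and put*

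$$
\mu=\|\psi_0\|_{L^2},\qquad M(t)=\|\psi(t)\|_{L^\infty(\mathcal K)}+\sum_h|\psi_h(0,t)|.
$$

*Then $M(t)\le C_T\|\psi_0\|_{H^1}$ for $0\le t\le T$. On a nontrapping tree, $C_T$ is independent of $T$, and $\limsup_{t\to\infty}M(t)\le C\mu$. No constant depends on $V$.*

*Proof.* **Step 1: the bounded edges.** The $L^2$ norm is conserved. By (2.1), $\big|(\partial_t\pm\partial_x)|\psi^\pm|^2\big|\le m\rho$. Hence, on any segment $[0,\ell]$ of an edge,

$$
|\psi^\pm(x,t)|^2\le(\ell^{-1}+m)\int_0^\ell\rho(y,t\mp(x-y))\,dy .
$$

Integrating, we obtain, for all $t$ and all $x\in[0,\ell]$,

$$
\int_t^{t+1}\rho(x,s)\,ds+\int_0^\ell\big(|\psi^-(y,t+y)|^2+|\psi^+(y,t-y)|^2\big)\,dy\le C\mu^2.\tag{3.1}
$$

Since $V$ is real, (2.1) and (3.1) show that along a characteristic segment $\psi^\pm$ changes by a unimodular factor and an additive error $O(\mu)$.

**Step 2: the half-lines.** Let $\psi^0$ be the free solution on $\mathbb R$ whose datum is the even extension of $\psi_{0,h}$. Then $|\psi^0(0,t)|\le C\|\psi_0\|_{H^1}$, and $\psi^0(0,t)\to0$ by the Riemann–Lebesgue lemma.

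The difference $w=\psi_h-\psi^0$ is bounded in $L^2(h)$ and vanishes at $t=0$. For $s>0$, its Laplace transform in time is therefore a square-integrable solution of $(s\pm\partial_x)w^\pm=-imw^\mp$. For such a solution, $w^-=-im^{-1}(\sqrt{s^2+m^2}-s)\,w^+$. Inverting the transform gives

$$
w^-(0,t)=-i\int_0^t\frac{J_1(m(t-t'))}{t-t'}\,w^+(0,t')\,dt' .
$$

The Bessel kernel is $O((1+t-t')^{-3/2})$. Thus (3.1), applied to $\psi$ and $\psi^0$, yields

$$
|\psi^-_h(0,t)|\le|\psi^0(0,t)|+C\mu.\tag{3.2}
$$

**Step 3: a system with delays.** For each end $j$ of an edge, let $\alpha_j(t)$ be the value of the component $\psi^\pm$ that leaves the vertex, and $\beta_j(t)$ the value of the one that arrives. Set both equal to zero for $t<0$. Condition (1.2) is the unitary relation

$$
\alpha_j=\frac2{\deg v}\sum_{k\text{ at }v}\beta_k-\beta_j\qquad(j\text{ at }v).\tag{3.3}
$$

If $j$ belongs to a bounded edge, let $\bar j$ be the opposite end and $\ell_j$ the length. Steps 1 and 2 give

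$$
\beta_j(t)=\zeta_j(t)\,\alpha_{\bar j}(t-\ell_j)+r_j(t),\qquad \beta_h(t)=r_h(t).\tag{3.4}
$$

Here $|\zeta_j|=1$, $r=0$ for $t<0$, $|r|\le C\|\psi_0\|_{H^1}$, and $\limsup_{t\to\infty}|r(t)|\le C\mu$.

Solving (3.3)–(3.4) in time steps of length $\min\ell_e$ bounds $\alpha$ and $\beta$ on $[0,T]$. Step 1 then bounds $\psi$ inside the bounded edges. This proves the first assertion.

**Step 4: decay of pulses.** Let $\mathcal G$ be a nontrapping tree. Keep the factors $\zeta_j$ fixed and regard (3.3)–(3.4) as a causal linear system with input $r$. Suppose first that $r$ is nonzero at a single time $s$. The solution is then supported on a locally finite set of times. Define

$$
\mathcal E(t)=\sum_{j\text{ in }\mathcal K}\ \sum_{t-\ell_j<t'\le t}|\alpha_j(t')|^2 .
$$

By unitarity, $\mathcal E(s)\le|r(s)|^2$ and

$$
\mathcal E(t_1)-\mathcal E(t_2)=\sum_h\sum_{t_1<t'\le t_2}|\alpha_h(t')|^2\qquad(s\le t_1<t_2).
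$$

After time $s$ we have $\beta_h=0$. By (2.2), the pair $(\alpha_j,\beta_j)$ at the lower end of an edge is a fixed linear function of the pairs at the upper ends of its children. By (3.4), the moduli at its upper end are the moduli at its lower end, shifted in time by $\pm\ell_j$.

It follows by induction that, for $t'>s+L$, each $|\alpha_j(t')|$ is bounded by a constant times a finite sum of terms $|\alpha_h(t'+t'')|$, with fixed shifts $|t''|\le L$. Therefore

$$
\mathcal E(t+2L)\le\mathcal E(t)\le C\big(\mathcal E(t-2L)-\mathcal E(t+2L)\big)\qquad(t\ge s+2L).
$$

Iteration gives $\mathcal E(t)\le Ce^{-2\lambda(t-s)}|r(s)|^2$, where $C$ and $\lambda>0$ depend only on $\mathcal G$.

For a general input, the solution at time $t$ depends only on the finitely many values $r(t-n\cdot\ell)$ with $n\cdot\ell\le t$. Here $\ell=(\ell_e)$ and $n$ is a vector of nonnegative integers. By superposition,

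$$
|\alpha(t)|+|\beta(t)|\le C\sum_ne^{-\lambda n\cdot\ell}\,|r(t-n\cdot\ell)| .
$$

Since $\sum_ne^{-\lambda n\cdot\ell}<\infty$, the remaining assertions follow from the bounds on $r$ and Step 1. ∎

**Proof of Theorem 1.2 (i).** Replace $f$ by $f(x,\min\{s,N\})$. The nonlinearity is then globally Lipschitz on the Hilbert space $L^2$. For a self-adjoint operator with such a nonlinearity, every datum in the domain generates a unique solution in $C(\mathbb R;\operatorname{dom}\mathscr D)\cap C^1(\mathbb R;L^2)$ [3, §4.3].

By Proposition 3.1 and time reversal, this solution is bounded on $\mathcal K\times[-T,T]$ independently of $N$. For large $N$ it therefore solves (1.1) on $[-T,T]$. Uniqueness follows because solutions in the stated class are bounded on bounded time intervals. ∎

## 4. Radiation and limit trajectories

Until the proof of Theorem 1.2 (iii), $\mathcal G$ is a nontrapping tree, $\psi$ solves (1.1), and $\mu=\|\psi_0\|_{L^2}$.

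Fix a smooth function $\pi$ with $0\le\pi\le1$, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. Let $\Pi_\kappa$ be the Fourier multiplier $\pi(\xi/\kappa)$. We shall use that free $L^2$ waves tend to zero in $L^2_{\rm loc}(\mathbb R)$.

**Lemma 4.1.** *Let $h$ be a half-line. Put $b(t)=\psi_h(0,t)$ for $t\ge0$ and $b(t)=0$ for $t<0$.*

(a) *For each $m'>m$ we have $b=b'+b''$, where $b'$ is bounded with spectrum in $[-m',m']$, and $b''\in L^2(\mathbb R)$.*

(b) *There is $\Psi_h\in L^2(\mathbb R,\mathbb C^2)$ such that, for every $\kappa>0$,*

$$
\Pi_\kappa\big(\psi_h(t)-e^{-itD}\Psi_h\big)=Z_\kappa(t)+o_{L^2}(1),\qquad\sup_t\|(1+|x|)Z_\kappa(t)\|_{L^2}<\infty .
$$

*Proof.* The extension of $\psi_h$ by zero satisfies

$$
(\partial_t+iD)\psi_h=\sigma_1b(t)\,\delta_0\qquad(t>0).\tag{4.1}
$$

Put $D(\xi)=\xi\sigma_1+m\sigma_3$ and $m_\kappa=(m^2+\kappa^2)^{1/2}$. Write $\tilde u(\omega)=\int e^{i\omega t}u(t)\,dt$. For an eigenvalue $\omega$ of $D(\xi)$, the spectral projections of $D(\xi)$ and $D(-\xi)$ add up to $I+(m/\omega)\sigma_3$. Hence, for compactly supported $u\in L^2$,

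$$
\int_{|\xi|\ge\kappa}\Big|\int e^{itD(\xi)}u(t)\,dt\Big|^2d\xi
=\int_{|\omega|\ge m_\kappa}\Big\langle\Big(I+\frac m\omega\sigma_3\Big)\tilde u,\tilde u\Big\rangle\frac{|\omega|\,d\omega}{\sqrt{\omega^2-m^2}} .\tag{4.2}
$$

For fixed $\kappa>0$, the right side is comparable to $\int_{|\omega|\ge m_\kappa}|\tilde u|^2d\omega$.

(a) Take $u=\sigma_1b\,\mathbf 1_{[0,T]}$. By (4.1), the left side of (4.2) is at most $C\mu^2$. Letting $T\to\infty$, we see that $\tilde b$ is square integrable on $\{|\omega|>m_\kappa\}$ for every $\kappa>0$. The function $b$ is bounded by Proposition 3.1. Define $\tilde b'=\chi\tilde b$, where $\chi\in C_c^\infty(-m',m')$ equals $1$ near $[-m,m]$.

(b) Choose $m'\in(m,m_\kappa)$, and $\chi_1\in C_c^\infty(-m_\kappa,m_\kappa)$ equal to $1$ near $[-m',m']$. Let $k(x,t)$ have the space-time Fourier transform

$$
-i\,\pi(\xi/\kappa)\,\chi_1(\omega)\,(D(\xi)-\omega)^{-1}\sigma_1 .
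$$

This symbol is smooth and compactly supported in $\omega$, and all its derivatives are $O((1+|\xi|)^{-1})$. Thus $\int\|(1+|x|)k(\cdot,t)\|_{L^2}\,dt<\infty$.

The time convolution $Z_\kappa=k*b'$ has the required weighted bound and solves $(\partial_t+iD)Z_\kappa=\Pi_\kappa(\sigma_1b'\delta_0)$. The derivative of $e^{itD}(\Pi_\kappa\psi_h-Z_\kappa)$ is therefore $e^{itD}\Pi_\kappa(\sigma_1b''\delta_0)$. By (4.2) and $b''\in L^2$, this function converges in $L^2$ to some $\Psi_{h,\kappa}$.

Local decay of free waves gives $e^{itD}Z_\kappa(t)\rightharpoonup0$. Hence $\Pi_\kappa e^{itD}\psi_h(t)\rightharpoonup\Psi_{h,\kappa}$ for every $\kappa$. Since $e^{itD}\psi_h(t)$ is bounded, it has a weak limit $\Psi_h$, and $\Psi_{h,\kappa}=\Pi_\kappa\Psi_h$. ∎

A *nonradiating solution of size $R$* consists of the following data:

- an edgewise continuous solution of (2.1) on $\mathcal K\times\mathbb R$, with $V=f(x,\rho)$ and $|\psi|\le R$;
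- functions $b_h\in\mathcal B_R$ such that (1.2) holds with $b_h$ as the boundary values on the half-lines.

Apply Lemma 2.1 (b), with $q=\infty$, to the difference between such a solution and a time translate of it. Bernstein's inequality shows that it is Lipschitz in $t$, and (2.1) then shows that it is Lipschitz in $x$. The Lipschitz constant depends only on $\mathcal G,m,R$ and on bounds for $F$ and $D_zF$ on $\{|z|\le R\}$.

**Proposition 4.2.** *Every sequence $t_n\to\infty$ has a subsequence along which $\psi(t_n+t)\to\psi^\infty(t)$ in $L^2_{\rm loc}(\mathcal G)$ for all $t$. The limit is a weak solution of (1.1) with $\|\psi^\infty(t)\|_{L^2}\le\mu$. Its restriction to $\mathcal K$ and its traces on the half-lines form a nonradiating solution of size $C\mu$.*

*Proof.* In Lemma 4.1 (a), $b''(t_n+\cdot)\to0$ in $L^2_{\rm loc}$, and the translates of $b'$ are uniformly Lipschitz. Along a subsequence, $\psi_h(0,t_n+\cdot)$ therefore converges in $L^2_{\rm loc}$ to some $b_h$, for every $h$. Since $m'>m$ is arbitrary, Proposition 3.1 gives $b_h\in\mathcal B_{C\mu}$.

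By Proposition 3.1, Lemma 2.1 applies to $\psi(t_n+\cdot)-\psi(t_k+\cdot)$ on each bounded time interval, with a fixed $\Lambda$, once $n$ and $k$ are large. On every bounded segment $[0,\ell]$ of every edge, the translates are thus a Cauchy sequence in $C([0,\ell];L^2_{\rm loc}(\mathbb R))$. At each fixed time they are also Cauchy in $L^2(0,\ell)$.

We may now pass to the limit in (1.2), in (2.1), and in the equation tested against $\operatorname{dom}\mathscr D$. The limit is bounded by $C\mu$ on $\mathcal K\times\mathbb R$. Lemma 2.1 (b) with $q=\infty$ shows, as above, that it is edgewise Lipschitz there. ∎

**Proof of Theorem 1.2 (ii) and (iii).** The bound in (ii) is Proposition 3.1. By Proposition 4.2, $\psi(t)|_{\mathcal K}$ approaches a closed ball of edgewise Lipschitz functions whose radius depends only on $\mathcal G,m,f,\mu$. This ball is compact in $L^2(\mathcal K)$.

For (iii), the core contains a cycle or a path joining two terminal vertices. Call it $\Gamma$, and orient it consistently. Give length $1$ to the terminal edges and length $4$ to the other bounded edges. For $\phi=(y_1,iy_2)$ with real $y_1,y_2$, the stationary equation is

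$$
y_1'=-(\omega+f(\rho)+m)\,y_2,\qquad y_2'=(\omega+f(\rho)-m)\,y_1 .
$$

It conserves $\omega\rho+\frac{2a}p\rho^{p/2}-m(y_1^2-y_2^2)$ and is reversible under reflection in either axis. For large $\omega$, the orbit through $(0,1)$ is thus a closed curve near the unit circle, traversed with angular speed $\omega+O(1)$. The zeros of $y_1$ and $y_2$ alternate at a constant distance $d(\omega)$. This distance is continuous in $\omega$ and tends to $0$, and $y(x+2d)=-y(x)$.

For large $k$, choose $\omega_k$ with $d(\omega_k)=1/(2k+1)$. The corresponding solution can be laid along $\Gamma$ so that $y_2=0$ at its terminal vertices and $y_1=0$ at its other vertices. Extended by zero, it satisfies (1.2).

We obtain standing waves $e^{-i\omega_kt}\phi_k$ with $\phi_k\rightharpoonup0$ and $|\phi_k|\to1$ on $\Gamma$. A closed attracting set contains every $\phi_k$, so it is not compact. ∎

## 5. Nonradiating solutions for generic nonlinearities

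From now on $\mathcal G$ is a nontrapping tree. We call $f$ *rigid* if every nonradiating solution satisfies $\partial_t\rho=0$ on $\mathcal K\times\mathbb R$.

**Lemma 5.1.** *Suppose that a nonradiating solution has $\partial_t\rho\not\equiv0$ on an edge $e$. Then there are rational numbers $x_0\in(0,\ell_e)$ and $\tau>0$, a nondegenerate compact interval $J\subset(0,\infty)$ with rational endpoints, and $R\in\mathbb N$, with the following property. After a time translation, the solution has size $R$ and*

$$
\begin{gathered}
\rho(x_0,[0,\tau])\supset J,\\
|\psi^+(x_0,t)|\ge1/R,\qquad\operatorname{dist}\big(\rho(x_0,t-2x_0),J\big)\ge1/R\qquad(0\le t\le\tau).
\end{gathered}\tag{5.1}
$$

*Proof.* We use the fact that the gradient of a Lipschitz function vanishes almost everywhere on its zero set. The set $U=\{\rho_t\ne0\}\subset e\times\mathbb R$ has positive measure. Almost everywhere on $\{\psi^+=0\}$, equation (2.1) gives $\psi^-=0$, hence $\rho=0$ and $\rho_t=0$. So $\psi^+\ne0$ almost everywhere on $U$.

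Let $S(x,t)=(x,t-2x)$, and suppose that $\rho\circ S=\rho$ almost everywhere on $U$. Differentiating, we get

$$
\rho_t\circ S=\rho_t,\qquad\rho_x\circ S=\rho_x+2\rho_t\qquad\text{a.e. on }U.
$$

Thus $S(U)\subset U$ up to a null set, and $\rho_x\circ S^n=\rho_x+2n\rho_t$ almost everywhere on $U$. This contradicts the boundedness of $\rho_x$.

Hence there is an interior point at which $\rho_t\ne0$, $\psi^+\ne0$ and $\rho\circ S\ne\rho$. On a small rectangle around it, $|\psi^+|$ is bounded below, and the ranges of $\rho$ and $\rho\circ S$ are separated. By continuity, $\rho(x_0,\cdot)$ is nonconstant in this rectangle for some rational $x_0$. This gives (5.1). ∎

Fix an admissible $f$. Let $\mathcal Z=\mathcal Z(e,x_0,\tau,J,R)$ be the set of $g\in X$ for which $f+g$ has a nonradiating solution of size $R$ satisfying (5.1). By Lemma 5.1, $f+g$ is rigid whenever $g$ lies outside these countably many sets.

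Each $\mathcal Z$ is closed. Indeed, along a convergent sequence in $\mathcal Z$ the corresponding solutions are uniformly Lipschitz, and all the defining conditions pass to locally uniform limits. Since $\gamma\mapsto g_\gamma$ is continuous, the event $\{\varepsilon g_\gamma\in\mathcal Z\}$ is measurable.

**Proposition 5.2.** *For every $\varepsilon\ne0$, we have $\mathbb P(\varepsilon g_\gamma\in\mathcal Z)=0$.*

*Proof.* Let $n$ be large, and put

$$
d=\ell_en^{-2},\qquad\eta=e^{-2n^{1/4}},\qquad T=\tau+5L .
$$

Choose $k$ so that $[x_1,x_2]=[kd,(k+1)d]$ contains $x_0$. Let $\mathcal J$ be the set of $j$ with $[j/n,(j+1)/n]\subset J$. Then $n|J|-2\le\#\mathcal J\le n|J|$.

Fix all signs except $\gamma_j:=\gamma_{e,n,k,j}$, $j\in\mathcal J$. For each vector $(\gamma_j)$ with $\varepsilon g_\gamma\in\mathcal Z$, select one solution satisfying (5.1). All constants and all terms $o(1)$ below are uniform in the signs and in the selected solutions.

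**Claim.** *For large $n$, if two selected solutions have boundary values $b_h$ within $\eta$ of each other on $[-T,T]$ for every $h$, then their sign vectors differ in fewer than $\sqrt n$ places.*

Assume the claim. By Lemma 2.2, the selected solutions fall into $\exp(C\sqrt n)$ classes. Each class accounts for at most $(\#\mathcal J+1)^{\sqrt n}$ sign vectors. The conditional probability of $\{\varepsilon g_\gamma\in\mathcal Z\}$ is therefore at most

$$
2^{\,2-n|J|}\exp(C\sqrt n\log n).
$$

Integrating over the fixed signs and letting $n\to\infty$ proves the proposition.

To prove the claim, suppose that $\psi_1,\psi_2$ are two such solutions whose sign vectors $\gamma,\gamma'$ differ in at least $\sqrt n$ places. Put $\rho_1=|\psi_1|^2$ and

$$
P(s)=\sum_{j\in\mathcal J}(\gamma_j-\gamma_j')\,\theta(ns-j),\qquad
W=\frac{\psi_1-\psi_2}{\varepsilon e^{-n^{1/4}}d\int\theta}.
$$

Then $|P|\le2$, $|P'|\le Cn$ and $\operatorname{supp}P\subset J$. The boundary values of $W$ on the half-lines are $o(1)$ on $[-T,T]$.

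Subtracting the equations gives

$$
W_t+\sigma_1W_x=A(x,t)W+i\,\frac{\theta((x-x_1)/d)}{d\int\theta}\,P(\rho_1)\,\psi_1,\tag{5.2}
$$

where the last term occurs only on the layer $[x_1,x_2]\subset e$. The real-linear map $A$ is

$$
A=-im\sigma_3+i\int_0^1D_zF_2\big(x,\psi_2+s(\psi_1-\psi_2)\big)\,ds ,
$$

with $F_2$ the nonlinearity for $\psi_2$. The solutions are uniformly Lipschitz, so $A$ is bounded and has a modulus of continuity independent of $n$ and of the signs.

**Step 1: the upper end of $e$.** If $e$ starts at the terminal vertex, then $W^2(0,t)=0$. Otherwise $e$ has a sibling, on and below which the two nonlinearities agree. Lemma 2.1 (b) and the continuity of $W^1$ at the vertex then give $W^1(0,t)=o(1)$. In both cases there is a fixed sign such that

$$
W^+(0,t)=\pm W^-(0,t)+o(1)\qquad(|t|\le\tau+4L).\tag{5.3}
$$

**Step 2: crossing the layer.** The nonlinearities also agree below $x_2$, so $W(x_2,t)=o(1)$ for $|t|\le\tau+4L$. The last term of (5.2) has bounded integral along each characteristic. By (2.3) and Gronwall's lemma,

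$$
W=O(1)\quad\text{on }[0,x_2]\times\{|t|\le\tau+3L\}.
$$

Along a characteristic crossing the layer, $\psi_1$ varies by $O(d)$ and $P(\rho_1)$ varies by $O(nd)=o(1)$. The term $AW$ contributes $O(d)$. Thus (2.3) gives

$$
W^\pm(x_1,t)=\mp i\,P(\rho_1(x_0,t))\,\psi_1^\pm(x_0,t)+o(1)\qquad(|t|\le\tau+2L).\tag{5.4}
$$

For $t\in[0,\tau]$, condition (5.1) shows that $\rho_1(x_0,t-2x_1)\notin J$ when $n$ is large. Hence

$$
W^-(x_1,t-2x_1)=o(1)\qquad(0\le t\le\tau).\tag{5.5}
$$

**Step 3: a fast variation of $W^+$.** On some subinterval of $[0,\tau]$, the function $\rho_1(x_0,\cdot)$ passes from one endpoint of $J$ to the other. There, the first time at which it reaches a level is a monotone function of that level. So the time intervals between the first visits to $j/n$ and to $(j+\frac12)/n$ are disjoint for different $j\in\mathcal J$.

Among the at least $\sqrt n$ indices with $\gamma_j\ne\gamma_j'$, one has an interval $[t,t+\delta]$ with $\delta\le\tau/\sqrt n$. At its two endpoints, $|P(\rho_1(x_0,\cdot))|$ takes the values $0$ and $2$, in some order. By (5.1) and (5.4),

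$$
|W^+(x_1,t+\delta)-W^+(x_1,t)|\ge2/R-o(1).\tag{5.6}
$$

**Step 4: following the reflected ray.** On $[0,x_1]$, equation (5.2) is homogeneous. Since $W=O(1)$, each $W^\pm$ is uniformly Lipschitz along its own characteristics. For $\delta/2\le x\le x_1$, define

$$
\Delta(x)=W^+\big(x-\tfrac\delta2,\ t-x_1+x+\tfrac\delta2\big)-W^+(x,\ t-x_1+x).
$$

The two points lie on the same characteristic of $W^-$, so the values of $W^-$ there differ by $O(\delta)$. The values of $A$ differ by $o(1)$. Equation (5.2) therefore gives $|\Delta'|\le C|\Delta|+o(1)$.

Apply Gronwall's lemma, and move the endpoints by $O(\delta)$ along the characteristics of $W^+$. This yields

$$
|W^+(x_1,t+\delta)-W^+(x_1,t)|\le C\,|W^+(0,t-x_1+\delta)-W^+(0,t-x_1)|+o(1).
$$

The same argument with the two components exchanged gives

$$
|W^-(0,t-x_1+\delta)-W^-(0,t-x_1)|\le C\,|W^-(x_1,t-2x_1+\delta)-W^-(x_1,t-2x_1)|+o(1).
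$$

By (5.3) and (5.5), the left side of (5.6) is $o(1)$. This contradiction proves the claim. ∎

**Corollary 5.3.** *For every $\varepsilon\ne0$, the function $f+\varepsilon g_\gamma$ is almost surely rigid. Moreover, $f+g$ is rigid for all $g$ in a dense $G_\delta$ subset of $X$.*

*Proof.* The first assertion follows from Lemma 5.1 and Proposition 5.2. Apply it to $f+g$ for any $g\in X$. Since $\varepsilon g_\gamma\to0$ in $X$ uniformly in $\gamma$ as $\varepsilon\to0$, each closed set $\mathcal Z$ has empty interior. Baire's theorem gives the second assertion. ∎

## 6. Long-time limit of the solutions

**Lemma 6.1.** *If $f$ is rigid, then every limit in Proposition 4.2 has the form*

$$
\psi^\infty(t)=\sum_{j=1}^Ne^{-i\omega_jt}\phi_j ,
$$

*where the $\phi_j$ are bound states, no two of which are nonzero on the same edge. The number $2N$ is at most the total number of half-lines and terminal vertices.*

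*Proof.* **Step 1: finitely many frequencies.** By rigidity, $V=\chi_{\mathcal K}f(x,|\psi^\infty|^2)$ is independent of time. The operator $H=\mathscr D-V$ is self-adjoint, so the weak solution is $\psi^\infty(t)=e^{-itH}\psi^\infty(0)$.

Let $\chi\in C_c^\infty(\mathbb R\setminus[-m,m])$. Then $\chi(H)\psi^\infty$ solves the same linear equation. It is the time convolution of $\psi^\infty$ with the Schwartz function whose Fourier transform is $\chi$. By (3.1) and the convergence in the proof of Proposition 4.2, this convolution commutes with taking traces. The traces of $\chi(H)\psi^\infty$ on the half-lines therefore vanish, and Lemma 2.1 gives $\chi(H)\psi^\infty=0$. Thus the spectral measure of $\psi^\infty(0)$ is supported in $[-m,m]$.

Imposing $\psi^1=0$ at all ends of edges changes the resolvent of $H$ by an operator of finite rank. The decoupled operator has discrete spectrum on the bounded edges, and no spectrum in $(-m,m)$ on the half-lines. So the spectrum of $H$ in $(-m,m)$ consists of finitely many eigenvalues.

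The points $\pm m$ are not eigenvalues. Indeed, an eigenfunction would be affine on each half-line, hence zero there, and then zero everywhere by (2.2). We conclude that

$$
\psi^\infty(t)=\sum_{j=1}^Ne^{-i\omega_jt}\phi_j,\qquad H\phi_j=\omega_j\phi_j,\quad\phi_j\ne0,
$$

with distinct $\omega_j\in(-m,m)$.

**Step 2: disjoint supports.** On each edge, $\phi_j$ either vanishes identically or has no zero. In the second case we say that the edge *carries* $\phi_j$. On a half-line starting at $v$,

$$
\phi_j(x)=\phi_j^1(v)\,(1,i\tau_j)\,e^{-x\sqrt{m^2-\omega_j^2}},\qquad\tau_j=\sqrt{\frac{m-\omega_j}{m+\omega_j}}>0.\tag{6.1}
$$

We show by upward induction that each bounded edge carries at most one $\phi_j$. Suppose that this holds below $e$, but that $e$ carries at least two. Let $\omega_j$ and $\omega_k$ be the smallest and largest frequencies that it carries. Since $|\psi^\infty|^2$ is independent of time on $e$, the coefficient of its highest frequency vanishes. Thus $\phi_j$ and $\phi_k$ are orthogonal in $\mathbb C^2$ at every point of $e$, and in particular at its lower vertex $v$. There are three cases.

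- All children of $e$ are half-lines, say $r$ of them. By (2.2) and (6.1), the two values at $v$ are nonzero multiples of $(1,ir\tau_j)$ and $(1,ir\tau_k)$. These are not orthogonal.
- Some child is bounded, and $\phi_l^1(v)\ne0$ for some $l$. Every bounded child then carries $\phi_l$ and, by induction, nothing else. The other eigenfunctions have zero first component at $v$, so by (6.1) they vanish on all children. By (2.2) they vanish on $e$, which is a contradiction.
- All first components vanish at $v$. The two values are then nonzero multiples of $(0,1)$, and are again not orthogonal.

This completes the induction. If a half-line at $v$ carries $\phi_j$, then $\phi_j^1(v)\ne0$, so a bounded edge at $v$ carries it too. Hence each half-line also carries at most one $\phi_j$.

It follows that $V=\chi_{\mathcal K}f(x,|\phi_j|^2)$ wherever $\phi_j\ne0$. So each $\phi_j$ is a bound state.

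**Step 3: the number of bound states.** By (1.2), it is impossible that exactly one edge at a non-terminal vertex carries $\phi_j$. A maximal path of edges carrying $\phi_j$ therefore ends, in both directions, in a half-line or at a terminal vertex. Different $\phi_j$ use different ends, which proves the bound on $N$. ∎

**Proof of Theorem 1.1.** By Corollary 5.3, it suffices to show that every rigid $f$ has the resolution property.

Let $\Psi_h$ be given by Lemma 4.1. Let $\mathcal S^\mu$ consist of the $\Phi\in\mathcal S_f$ with $\|\Phi\|_{L^2}\le\mu$ and $\|\Phi\|_{L^\infty(\mathcal K)}\le C\mu$, whose number of summands obeys the bound of Lemma 6.1.

Take any sequence $t_n\to\infty$. By Proposition 4.2 and Lemma 6.1, along a subsequence $\psi(t_n)\to\Phi\in\mathcal S^\mu$ in $L^2_{\rm loc}(\mathcal G)$. For each half-line, the functions

$$
Y_n=\psi_h(t_n)-\Phi_h-e^{-it_nD}\Psi_h
$$

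are bounded in $L^2(\mathbb R)$ and tend to zero in $L^2_{\rm loc}(\mathbb R)$. The operator $I-\Pi_\kappa$ has a Schwartz convolution kernel, so $\Pi_\kappa Y_n\to0$ in $L^2_{\rm loc}$ as well.

By Lemma 4.1 (b), no mass of $\Pi_\kappa Y_n$ escapes to infinity. Hence $\Pi_\kappa Y_n\to0$ in $L^2(\mathbb R)$. On the other hand, $\|(I-\Pi_\kappa)Y_n\|_*\le C\kappa\|Y_n\|_{L^2}$. Letting $\kappa\to0$, we obtain $\|Y_n\|_*\to0$.

Since the sequence $(t_n)$ was arbitrary,

$$
\inf_{\Phi\in\mathcal S^\mu}\Big(\|\psi(t)-\Phi\|_{L^2(\mathcal K)}+\sum_h\|\psi_h(t)-\Phi_h-e^{-itD}\Psi_h\|_*\Big)\longrightarrow0 .
$$

Choose $\Phi(t)\in\mathcal S^\mu$ attaining the infimum up to $1/t$. Both $\psi(t)$ and $\Phi(t)$ are uniformly bounded on $\mathcal K$, so convergence in $L^2(\mathcal K)$ implies convergence in every $L^q(\mathcal K)$ with $q<\infty$. This proves (1.4). ∎
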